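# Absolutely continuous spectrum for photonic and phononic crystals of inclusions with plane contours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Our aim is to show that a broad class of three-dimensional crystals with discontinuous material parameters cannot trap waves. We consider periodic arrays of smooth homogeneous inclusions whose contours, seen along some lattice vector, are non-degenerate plane curves orthogonal to that vector and meet each line in a finite set. The inclusions need not be convex or symmetric, and their sizes and contrasts are arbitrary. We first prove a uniform estimate for the acoustic transmission problem at large complex quasimomentum. We then deduce that the acoustic operator and the non-magnetic Maxwell operator have purely absolutely continuous spectrum.

**Mathematics Subject Classification:** 35P05, 35J15, 35Q61.

## 1. Introduction

Photonic and phononic crystals are usually made by placing inclusions of one homogeneous material periodically inside another. Their spectra consist of bands. If a band function is constant, then the perfect crystal has a bound state and a wave can remain localized in it forever. The *absolute continuity problem* is to exclude such flat bands [8, 9].

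For Schrödinger operators the problem was solved by Thomas [14], who continued the quasimomentum to complex values. His method was extended to sufficiently regular scalar leading coefficients [1], to magnetic potentials [13], to conformally transversal metrics [7] and, by Morame, to Maxwell's equations in smooth isotropic media [12]. Friedlander [5] treated scalar operators that are invariant under a reflection, and his smoothness assumption was relaxed to Lipschitz continuity in [15]. Some hypothesis is necessary, since anisotropic Hölder coefficients can produce flat bands [4]. A recent result excludes flat bands outside a countable set of parameter values in certain families of tensors [17].

The piecewise constant media used in practice are not covered by the theorems for regular coefficients. As explained in [3, Remark 3.5], the proofs for Maxwell's equations differentiate the permittivity. Carleman estimates across an interface are available [11], but they require the weight to be transversal to it. The linear weight in Thomas' method fails this condition on every inclusion, along the *contour*, where the interface is parallel to the gradient of the weight.

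In this work, we solve the problem at all frequencies and for every contrast when the contours are plane curves satisfying conditions (C1)–(C3) below. These conditions involve only the contours and the curvature along them. They hold for ellipsoids with an axis along a lattice vector, for positively curved bodies with mirror planes orthogonal to it, and for generic bodies of revolution about axes parallel to it. The crystal itself need have no symmetry. The main results are Theorems 3.6 and 4.1. We do not settle the case of arbitrary smooth interfaces.

In Section 3, we study the acoustic problem. We remove the transmission conditions by the method of images. For a general surface this leaves an error which is singular at the contour. We control it by separating waves according to their angle of incidence and using a one-dimensional form of an idea of Wolff [16]. The two sides of each contour are then joined by a reflection identity, which is a local, approximate version of the positivity behind Friedlander's theorem. It follows that solutions cannot concentrate on the interface. In the limit we obtain a Cauchy–Riemann equation on a plane, whose jumps can be removed by a gauge transformation, much as a magnetic potential is removed in [13]. In Section 4, we reduce Maxwell's equations to the acoustic estimate.

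## 2. Preliminaries

Here we recall Thomas' reduction and collect two elementary lemmas. We write $x=(x_1,x')\in\mathbb R^3$, and $\|f\|_\Omega$ is the norm in $L^2(\Omega)$. If $\Omega$ is omitted, it is a unit cell for quasiperiodic functions and the whole domain otherwise. The parameter $\tau$ is always large, and
$$|f|_\tau:=|f|+\tau^{-1}|\nabla f|+\tau^{-2}|\nabla^2f|,\qquad \|f\|_{\tau,\Omega}:=\big\||f|_\tau\big\|_\Omega .$$
The constants in $\lesssim$ and $O(\cdot)$ do not depend on $\tau$ or on the functions being estimated.

### 2.1 Floquet–Bloch theory and complex quasimomenta

Let $\Lambda$ be a lattice with unit cell $Y$ and dual lattice $\Lambda^*$, and suppose that $Le_1\in\Lambda$ for some $L>0$. Fix $\alpha\in\mathbb R^3$ with $\alpha_1=\pi/L$. We denote by $H^m_\alpha$ the space of $f\in H^m_{\rm loc}$ such that $e^{-i\alpha\cdot x}f$ is periodic. The frequencies $\xi\in\alpha+\Lambda^*$ of such functions satisfy $\xi_1\in\frac\pi L(2\mathbb Z+1)$. Set
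$$\nabla_\tau:=\nabla+\tau e_1,\qquad P:=-\nabla_\tau\cdot\nabla_\tau=-e^{-\tau x_1}\Delta e^{\tau x_1}.$$
The symbol of $P$ is $P(\xi)=|\xi|^2-\tau^2-2i\tau\xi_1$. Hence $P:H^2_\alpha\to H^0_\alpha$ is invertible and
$$\|f\|+\|\partial_1f\|\lesssim\tau^{-1}\|Pf\|.\tag{2.1}$$

**Lemma 2.1 (Thomas).** *Let $\mathcal A$ be the operator (3.1) or (4.1) below. Suppose that for every $\omega\ge0$ and every $\alpha$ with $\alpha_1=\pi/L$ there is a $\tau$ for which $(\mathcal A-\omega^2)(e^{\tau x_1}v)=0$ has no non-zero weak solution $v\in H^1_\alpha$. Then the spectrum of $\mathcal A$ is purely absolutely continuous.*

*Proof.* For fixed real $k'$, the Floquet fibres $\mathcal A(k_1,k')$, $k_1\in\mathbb C$, form a self-adjoint holomorphic family of type (B) with compact resolvent. For real $k_1$, the eigenvalues of such a family form analytic branches, and a constant branch is an eigenvalue for all complex $k_1$ [6, Chapter VII]. The hypothesis excludes this at $k_1=\pi/L-i\tau$.

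Therefore each branch lies in a given null set only for a null set of $k_1$. By Fubini's theorem, the spectral projection of $\mathcal A$ on any null set vanishes. ∎

### 2.2 Weighted estimates

For $f\in H^2(\mathbb R^3)$, we write $N_f(s):=\|f(s,\cdot)\|_{L^2(\mathbb R^2)}$.

**Lemma 2.2.** *If $f\in H^2(\mathbb R^3)$ has compact support, then*
$$\|(\Delta+\tau^2)f\|+\tau\|\partial_1f\|\lesssim\|Pf\|,\tag{2.2}$$
$$\sup N_f\le\tau^{-1}\int_{\mathbb R}\|Pf(s,\cdot)\|_{L^2(\mathbb R^2)}\,ds.\tag{2.3}$$

*Proof.* The first estimate follows from the formula for $P(\xi)$. After a Fourier transform in $x'$, we have $-P=(\partial_1+\tau+|\xi'|)(\partial_1+\tau-|\xi'|)$. The first factor has a fundamental solution of $L^1$ norm at most $1/\tau$, and the second has one bounded by $1$. Minkowski's inequality now gives (2.3). ∎

The next lemma expresses Wolff's principle [16] that some exponential weight makes a given measure concentrate.

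**Lemma 2.3.** *Let $A,\delta,h>0$ and $K=4A/\delta^2$. Let $\mathfrak m$ be a finite measure on $[0,Ah]$ and put $d\mathfrak m_\varsigma(s)=e^{-2\varsigma s}d\mathfrak m(s)$. Suppose that*
$$\mathfrak m_\varsigma(I)\le B+\tfrac14\mathfrak m_\varsigma([0,Ah])$$
*for all $0\le\varsigma\le K/h$ and all intervals $I$ of length $\delta h$. Then $\mathfrak m([0,Ah])\le4e^{2KA}B$.*

*Proof.* We may take $h=1$ and $\mathfrak m\neq0$. The mean of the normalized measure $\mathfrak m_\varsigma$ stays in $[0,A]$, and its derivative in $\varsigma$ is $-2$ times the variance. For some $\varsigma\le K$, the variance is therefore at most $\delta^2/8$. By Chebyshev's inequality, an interval of length $\delta$ then carries half the mass, so $\mathfrak m_\varsigma([0,A])\le4B$. ∎

## 3. Acoustic crystals

In this section, we prove that (2.1), without its derivative term, survives the introduction of interfaces.

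### 3.1 Problem description

Let $\Sigma$ be a $\Lambda$-periodic union of pairwise disjoint, smooth, closed, connected surfaces, finitely many modulo $\Lambda$. They may be nested. Let $\nu$ be a unit normal, and define the contour $\Gamma:=\{\sigma\in\Sigma:\nu_1(\sigma)=0\}$. We make the following assumptions.

- **(C1)** The normal curvature of $\Sigma$ in the direction $e_1$ does not vanish on $\Gamma$.
- **(C2)** The coordinate $x_1$ is constant on each component of $\Gamma$.
- **(C3)** Each component of $\Gamma$ meets every straight line in a finite set.

By (C1), the contour of each surface consists of finitely many smooth, simple closed curves. We write $\Sigma_\delta$ for the $\delta$-neighbourhood of $\Sigma$.

Let $a>0$ be periodic and constant on each component of $\mathbb R^3\setminus\Sigma$. Let $\kappa$ be periodic, measurable and bounded above and below by positive constants. These are the inverse density and the bulk modulus. The acoustic operator
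$$\mathcal A=-\kappa\nabla\cdot a\nabla\tag{3.1}$$
is defined in $L^2(\mathbb R^3,\kappa^{-1}dx)$ by the form $\int a|\nabla u|^2$ on $H^1(\mathbb R^3)$.

**Remark 3.1.** A surface of positive Gaussian curvature with a mirror plane orthogonal to $e_1$ satisfies (C1)–(C3), since its contour is its intersection with that plane. So does a surface of revolution about an axis parallel to $e_1$, provided the distance to the axis has non-degenerate critical points along the meridian. This includes egg shapes, dumbbells and tori. Different shapes can be combined in arbitrary positions, and they can be deformed freely away from $\Gamma$ as long as no new contour appears.

### 3.2 Analysis of the quasiperiodic problem

Suppose that $v\in H^1_\alpha$ satisfies
$$L_\tau v:=-\nabla_\tau\cdot a\nabla_\tau v=F\in H^0_\alpha,\qquad\text{and put}\quad M:=\|v\|+\tau^{-1}\|F\|.$$
Then $u=e^{\tau x_1}v$ is $H^2$ up to $\Sigma$ from each side, and $u$ and $a\partial_\nu u$ have no jump. The standard $H^2$ estimate for transmission problems [10, Chapter III], after rescaling, gives
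$$\|v\|_{\tau,B}\lesssim\|v\|_{2B}+\tau^{-2}\|F\|_{2B}\tag{3.2}$$
on every ball $B$ of radius $1/\tau$. Here derivatives are taken away from $\Sigma$. In particular, $\|v\|_{\tau,Y}\lesssim M$.

#### 3.2.1 The method of images

Orient $\Sigma\setminus\Gamma$ so that $\lambda:=\nu_1>0$. For a small fixed $r$, we use normal coordinates
$$x=\sigma+n\nu(\sigma),\qquad \sigma\in\Sigma\setminus\Gamma,\quad |n|<3r,$$
and regard $\lambda$ as independent of $n$. Note that $\partial_1n=\partial_nx_1=\lambda$. Let $J$ be the map $n\mapsto-n$, and let $a_\pm$ be the values of $a$ for $\pm n>0$. Define
$$\rho:=\frac{a_+-a_-}{a_++a_-},\qquad \mathcal Jf:=\mathbf 1_{n>0}\,e^{-\tau x_1}(e^{\tau x_1}f)\circ J=\mathbf 1_{n>0}\,e^{-2\tau\lambda n}f\circ J,$$
and
$$v^\sharp:=bv-\rho\mathcal Jv,\qquad b:=1+\rho\mathbf 1_{n>0}.\tag{3.3}$$
Then $bv=v^\sharp+\rho\mathcal Jv^\sharp$. The transmission condition reads $(1+\rho)\partial_nu|_+=(1-\rho)\partial_nu|_-$. It shows that $v^\sharp$ and $\partial_nv^\sharp$ have no jump, so $v^\sharp$ is $H^2$ across $\Sigma\setminus\Gamma$.

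The differential of $J$ is orthogonal at $n=0$. Hence there are smooth coefficients $q_{ik}$ such that, for $n>0$,
$$P\mathcal Jf=\mathcal JPf+\mathcal Ef+O(\tau\mathcal J|f|_\tau),\qquad \mathcal Ef:=n\,\mathcal J\Big(\sum_{i,k}q_{ik}\nabla_{\tau,i}\nabla_{\tau,k}f\Big).\tag{3.4}$$
The error satisfies
$$|\mathcal Ef|\lesssim\tau^2|n|\,\mathcal J|f|_\tau\lesssim\frac\tau\lambda\,e^{-\tau\lambda|n|}\,|f|_\tau\circ J.\tag{3.5}$$
Since $\mathcal Ev=\mathcal Ev^\sharp$, the operator $\mathcal L:=P+\rho\mathcal E$ satisfies
$$|\mathcal Lv^\sharp|\lesssim(1+\mathcal J)\big(|F|+\tau|v|_\tau\big).\tag{3.6}$$

The factor $1/\lambda$ in (3.5) is the main difficulty. Fix a component of $\Gamma$ and translate it into the plane $x_1=0$. It is bordered by two strips $\{0<\lambda<s_*\}$ of $\Sigma$, where $s_*$ is small. Let $\mathcal H$ be the part of the tube $|n|<3r$ over one of these strips. By (C1) and (C2), $x_1$ has constant sign on $\mathcal H$ and $|x_1|\asymp\lambda$.

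For dyadic $s$, let $\Omega_s:=\{s/2<\lambda\le s\}\subset\mathcal H$. We use norms of Agmon–Hörmander type:
$$\|f\|_*:=\sup_{s>0}s^{-1/2}\|f\|_{\{\lambda<s\}},\qquad \|G\|_{\mathcal B}:=\sum_{s\text{ dyadic}}s^{1/2}\|G\|_{\Omega_s},$$
$$\mu(f):=\big\||f|_\tau\big\|_*+\tau^{-1}\|\mathcal Lf\|_{\mathcal B}.$$
We call $f\in H^2$ *admissible* if it has compact support in $\mathcal H$ and $\tau\lambda$ is bounded below on that support by a fixed positive constant.

**Proposition 3.2.** *If $f$ is admissible and supported in $|n|\le r$, then*
$$\mu(f)\lesssim\tau^{-1}\|\mathcal Lf\|_{\mathcal B}.\tag{3.7}$$
*Moreover, if $w_s:=e^{-c\tau s|n|}$ with $c\in(0,1]$ fixed, then*
$$s^{1/2}\|\partial_1f\|_{\Omega_s}+\tau^{1/2}s\,\big\|w_s|f|_\tau\big\|_{\Omega_s}+(s/\tau)^{1/2}\|w_s\partial_nf\|_{\Omega_s}\lesssim\mu(f).\tag{3.8}$$

We postpone the proof to Appendix A. The proposition controls a solution on one side of the contour in terms of its size on the contour plane. We now bound that size.

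#### 3.2.2 Non-concentration on the interface

**Proposition 3.3.** *For every $\epsilon>0$ there is a $\delta>0$ such that $\|v\|_{\tau,\Sigma_\delta\cap Y}\le\epsilon M$ for all large $\tau$.*

*Proof.* We first work near one component of $\Gamma$, lying in the plane $x_1=0$. Put
$$t:=\tau^{1/2}\|v\|_{\tau,\{\lambda\le2/\tau,\ |n|\le r\}},\qquad \mu:=t+M,$$
where both sides of the plane are included. We will show that $t\lesssim M$.

*Step 1: the two sides.* On each side, let $f=\theta(\tau\lambda)\theta_0v^\sharp$. Here $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. The fixed cut-off $\theta_0$ is even in $n$, is supported in $\{\lambda<s_*,|n|<r\}$, and equals $1$ on $\{\lambda\le s_*/2,|n|\le r/2\}$.

By (3.6), $\|\mathcal Lf\|_{\mathcal B}\lesssim\tau\mu$. Proposition 3.2 gives $\mu(f)\lesssim\mu$, and therefore
$$\|v\|_{\tau,\{\lambda<s,\ |n|\le r/2\}}\lesssim s^{1/2}\mu,\qquad \tau^{-1}\le s\le s_*/2.\tag{3.9}$$

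*Step 2: a reflection identity.* Let $d(x')$ be the signed distance to the contour within its plane, and let $y(x')$ be the nearest point of the contour. By (C1) and (C2), the interface is locally $d=\gamma(x_1,y)x_1^2$, where $\gamma$ is smooth and non-zero. Set
$$X:=x_1\big(\gamma(x_1,y)/\gamma(0,y)\big)^{1/2},$$
and let $R$ be the involution which fixes $x'$ and sends $X$ to $-X$. Then $a\circ R=a$ and $R(x)=(-x_1+O(x_1^2),x')$.

For small $s_0$, choose an $R$-invariant cut-off $0\le\psi\le1$ supported in $\{|x_1|<s_0,|n|<r/2\}$ and equal to $1$ on $\{|x_1|\le s_0/4,|d|\le r/3\}$. Define
$$w:=\psi|\det DR|^{1/2}\,\bar v\circ R,\qquad I_\pm:=\int_{\pm x_1>0}a\nabla_\tau v\cdot\nabla_{-\tau}w.$$
Testing the equation with $w$ gives $|I_++I_-|\lesssim\tau M^2$.

With $R_0=\operatorname{diag}(-1,1,1)$, we have
$$\nabla_{-\tau}(\bar v\circ R)=R_0\overline{(\nabla_\tau v)\circ R}+O\big(|x_1|\,|\partial_1v|\circ R\big).$$
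The density $\psi|\det DR|^{1/2}dx$ is $R$-invariant. Composition with $R$ sends the function $a\nabla_\tau v\cdot R_0\overline{(\nabla_\tau v)\circ R}$ to its complex conjugate. Thus $I_--\overline{I_+}$, and hence also $\operatorname{Re}I_+$, is $O(\mathfrak E+C_{s_0}\tau M^2)$, where
$$\mathfrak E:=\int_{\operatorname{supp}\psi}|x_1|\,|\partial_1v|\,|(\nabla_\tau v)\circ R|.$$
Next, test with the function equal to $w$ for $x_1>0$ and to $\psi e^{2\tau x_1}\bar v$ for $x_1<0$. The two traces agree on the plane, and we obtain
$$T:=\int_{x_1<0}\psi e^{2\tau x_1}|\nabla_\tau v|^2\lesssim\mathfrak E+C_{s_0}\tau M^2.\tag{3.10}$$

*Step 3: the remainder.* By (3.9), the region $\lambda\le8/\tau$ contributes $O(\mu^2)$ to $\mathfrak E$. On the remaining sets $\Omega_s\cap\operatorname{supp}\psi$, we have $bv=f+\rho\mathcal Jf$. Since $DJ\,e_1=e_1-2\lambda\nu+O(|n|)$,
$$\partial_1\mathcal Jf=\mathcal J\partial_1f-2\lambda\mathcal J\partial_nf+O\big(\tau(\lambda^2+|n|)\mathcal J|f|_\tau\big)\qquad(n>0).$$
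It follows that
$$|\partial_1v|\lesssim(1+\mathcal J)|\partial_1f|+s^{-1}|f|_\tau\circ J+s\,w_s^2\big(|\partial_nf|+\tau s|f|_\tau\big)\circ J,$$
where we take $c=1/2$. The map $R$ changes $\lambda$ and $|n|$ by bounded factors. So (3.8) and (3.9), applied on the other side of the plane, give
$$\|(\nabla_\tau v)\circ R\|\lesssim\tau s^{1/2}\mu,\qquad \|w_s(\nabla_\tau v)\circ R\|\lesssim\tau^{1/2}s^{-1}\mu$$
on $\Omega_s\cap\operatorname{supp}\psi$. By (3.8) and the Cauchy–Schwarz inequality, this set contributes $O(\tau s^{1/2}\mu^2)$ to $\mathfrak E$. Summing over $s\lesssim s_0$ yields
$$T/\tau\lesssim s_0^{1/2}\mu^2+C_{s_0}M^2.\tag{3.11}$$

*Step 4: recovering $t$.* Let $B_K$ be a ball of radius $K/\tau$ centred on the plane. Given $C_1$, for every sufficiently large $K$ and all large $\tau$ we claim that
$$\|v\|_{B_{C_1}}\le e^{-K/2}\|v\|_{B_K}+C_K\big(\tau^{-1}\|\nabla_\tau v\|_{B_K\cap\{x_1<0\}}+\tau^{-2}\|F\|_{B_K}\big).\tag{3.12}$$
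Otherwise, take a sequence of counterexamples with $\tau\to\infty$ and $C_K\to\infty$. Rescale by $\tau$ and normalize the norm on the large ball to $1$. By (3.2), a subsequence converges locally in $L^2$ and weakly in $H^1_{\rm loc}$ to some $v_\infty$.

The function $e^{x_1}v_\infty$ solves the homogeneous transmission problem with at most one flat interface, and it is constant for $x_1<0$. By uniqueness in the Cauchy problem for harmonic functions, it is constant on the whole ball. The normalization makes this constant $O(e^{-K})$. This contradicts the lower bound $e^{-K/2}$ on the small ball, and proves (3.12).

Sum the squares of (3.12) over a $\tau^{-1}$-net of $\{x_1=0,|d|\le r/4\}$, and use (3.2) and (3.9). The part of $t$ coming from $r/4\le|n|\le r$ is $O(M)$, by (3.2) and by (2.3) applied to a cut-off of $v$ away from $\Sigma$. We find that
$$t^2\lesssim K^3e^{-K}\mu^2+C_K(T/\tau+M^2).$$
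Insert (3.11), and choose first $K$ large and then $s_0$ small. This proves $t\lesssim M$.

*Step 5: conclusion.* By (3.9), the required bound now holds in a small neighbourhood of $\Gamma$. If $\chi$ is a fixed cut-off in the tube, supported away from $\lambda=0$, then (3.5), (3.6) and (2.2) give $\|\partial_1(\chi v^\sharp)\|\lesssim M$. Lines parallel to $e_1$ meet $\Sigma_\delta\cap\operatorname{supp}\chi$ in sets of length $O(\delta)$. Hence $\|\chi v^\sharp\|_{\Sigma_\delta}\lesssim\delta^{1/2}M$. We finish by using $bv=v^\sharp+\rho\mathcal Jv^\sharp$ and (3.2). ∎

#### 3.2.3 The limiting Cauchy–Riemann problem

The next lemma shows that the equation obtained as $\tau\to\infty$ has only the zero solution. We write $z=z_1+iz_2$.

**Lemma 3.4.** *Let $\varphi(z)=q+z_1e_1+z_2\eta$, where $q\in\mathbb R^3$ and $\eta\perp e_1$ is a unit vector. Suppose that*
$$f(z+L)=-f(z),\qquad \int_{\mathbb C}|f|^2(1+|z|)^{-3}<\infty.$$
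*If $f$ is holomorphic off $\varphi^{-1}(\Sigma)$ and $(b\circ\varphi)f$ is holomorphic near $\varphi^{-1}(\Sigma\setminus\Gamma)$, then $f=0$.*

*Proof.* Let $S$ be a component of $\Sigma$. Its contours have the form $\{c_l\}\times\partial D_l$, with $D_l\subset\mathbb R^2$ bounded and open. Put $\iota_l=1$ if the two sheets of $S$ next to the $l$th contour project into $D_l$, and $\iota_l=-1$ otherwise. Define
$$\mathcal N_S(x):=\#\{\sigma\in S:\sigma'=x',\ \sigma_1<x_1\}-2\sum_l\iota_l\mathbf 1_{D_l}(x')\mathbf 1_{x_1>c_l}.$$
The first term changes by $2\iota_l$ when $x'$ enters $D_l$ with $x_1>c_l$, and the second term cancels this change. After modification on a null set, $\mathcal N_S$ is therefore locally constant off $S$ and the discs $\{c_l\}\times\overline{D_l}$. It is bounded and compactly supported. In the direction $e_1$, it jumps by $1$ across $S\setminus\Gamma$ and by $-2\iota_l$ across the $l$th disc.

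The number $\beta_S:=\frac12\log(1-\rho^2)$ is constant on $S$, and $e^{\beta_S}\sqrt{a_+/a_-}=1+\rho$. Hence
$$f_1:=\Big(\sqrt a\,\exp\sum_S\beta_S\mathcal N_S\Big)\circ\varphi\cdot f$$
no longer has a jump due to $\Sigma\setminus\Gamma$. By (C3), $\varphi^{-1}(\Gamma)$ is discrete. Off this set, $f_1$ is holomorphic except on the preimages $\{z_1=s_l,\ z_2\in I_l\}$ of the discs. Across each of these it is multiplied by $e^{-\vartheta_l}$, where $\vartheta_l=2\iota_l\beta_S$ is real.

Let $l$ now run over all the discs modulo $Le_1\mathbb Z$, and set
$$\Phi_l(z):=\frac1{2L}\int_{I_l}\Big(\cot\frac{\pi(z-s_l-iy)}L-i\operatorname{sgn}y\Big)dy.$$
This function is $L$-periodic and jumps by $1$ across its segments. The formula
$$\operatorname{Re}\cot(x+iy)=\frac{\sin2x}{\cosh2y-\cos2x}$$
shows that $|\operatorname{Re}\Phi_l|\le1/2$, and that $\operatorname{Re}\Phi_l$ decays exponentially in $\operatorname{dist}(z_2,I_l)$.

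The sets $I_l$ have bounded diameters, and boundedly many of them meet any unit interval. So $\Phi:=\sum_l\vartheta_l\Phi_l$ has locally uniformly convergent tails and bounded real part. Thus $e^\Phi f_1$ is holomorphic off a discrete set and is comparable to $f$ in modulus. Isolated $L^2$ singularities are removable, so it is entire. The growth condition makes it a polynomial, and antiperiodicity makes it zero. ∎

**Theorem 3.5.** *For all sufficiently large $\tau$, every $v\in H^1_\alpha$ with $L_\tau v\in H^0_\alpha$ satisfies*
$$\tau\|v\|+\|\nabla v\|\lesssim\|L_\tau v\|.$$

*Proof.* By (3.2), it is enough to estimate $\tau\|v\|$. Suppose instead that there are sequences $\tau=\tau_j\to\infty$ and $v=v_j$ with $\|v\|=1$ and $\|L_\tau v\|=o(\tau)$.

*Step 1: wave packets.* Fix a smooth function $\mathfrak g$, supported in the unit ball, with $\|\mathfrak g\|=1$. For $f=\sum_\xi\hat f(\xi)e^{i\xi\cdot x}$ in $H^0_\alpha$, define on $Y\times\mathbb R^3\times\mathbb C$
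$$Wf(q,\eta,z):=\tau^{3/4}\sum_\xi\hat f(\xi)\,\mathfrak g\Big(\frac{\xi-\tau\eta}{\sqrt\tau}\Big)\exp\Big(i\xi\cdot q+iz_1\xi_1+iz_2\frac{|\xi|^2-\tau^2}{2\tau}\Big).$$
For each $z$, this is an isometry into $L^2(Y\times\mathbb R^3)$. It changes sign under $z\mapsto z+L$, and
$$W(Pf)=-4\tau\,\bar\partial_zWf.\tag{3.13}$$
Let $\varphi=q+z_1e_1+z_2\eta$. For smooth periodic $\chi$, we have
$$\|W(\chi f)-(\chi\circ\varphi)Wf\|_{L^2(Y\times\mathbb R^3)}\le C_\chi\tau^{-1/2}(1+|z|)\|f\|.\tag{3.14}$$
Indeed, if $\chi=e^{im\cdot x}$, then $W(\chi f)$ is $\chi\circ\varphi$ times the transform of $f$ with the window
$$\zeta\mapsto\mathfrak g(\zeta+m/\sqrt\tau)\exp\big(iz_2(m\cdot\zeta/\sqrt\tau+|m|^2/2\tau)\big).$$
This differs from $\mathfrak g$ by $O(\tau^{-1/2}(1+|z|)(1+|m|)^2)$ in $L^2$. Summing the Fourier series of $\chi$ gives (3.14).

*Step 2: approximate equations.* We write $U_j\approx V_j$ if $U_j-V_j\to0$ in $L^2(Y\times\mathbb R^3\times\{|z|<K\})$ for every $K$.

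Cover $\mathbb R^3\setminus\Gamma$ by countably many small balls $O$, such that $\overline{2O}$ either misses $\Sigma$ or lies in the tube over $\Sigma\setminus\Gamma$. In the first case we read $v^\sharp=v$ and $b=1$. Choose $\chi,\chi'\in C_c^\infty(2O)$ with $\chi'=1$ on $O$ and $\chi=1$ near $\operatorname{supp}\chi'$. We extend the cut-offs periodically.

By Proposition 3.3, $e^{-c\tau|n|}|v|_\tau\circ J\to0$ in $L^2$ for every $c>0$. Therefore (3.3), (3.5) and (3.6) give
$$\|\chi(v^\sharp-bv)\|=o(1),\qquad \|P(\chi v^\sharp)\|=O(\tau),\qquad \|\chi'P(\chi v^\sharp)\|=o(\tau).$$
We deduce from (3.13) and (3.14) that
$$(\chi'\circ\varphi)\,\bar\partial W(\chi v^\sharp)\approx0,\qquad W(\chi v^\sharp)\approx\big((\chi b)\circ\varphi\big)Wv.\tag{3.15}$$
For the second relation, let $\psi_\delta$ be a smooth periodic cut-off, equal to $1$ near $\Sigma$ and supported in $\Sigma_\delta$. Then (3.14) applies to $(1-\psi_\delta)\chi b$. The remaining terms are $O(\|\psi_\delta v\|)+o(1)$, and Proposition 3.3 allows us to let $\delta\to0$.

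*Step 3: selection of a plane.* By Proposition 3.3, there is a smooth periodic $\chi_0$, vanishing near $\Sigma$, with $\|\chi_0v\|\ge1/2$. We have $\|P(\chi_0v)\|=O(\tau)$ and
$$W(\chi_0v)\approx(\chi_0\circ\varphi)Wv.\tag{3.16}$$
The frequencies with $|P(\xi)|>\tau^{3/2}$ carry a vanishing part of $\chi_0v$. The others contribute to $W(\chi_0v)$ only on the set
$$X_j:=\big\{(q,\eta):\big||\eta|^2-1\big|+|\eta_1|\le\tau^{-1/4}\big\}.$$
Define functions of $(q,\eta)$ by
$$\mathcal D_j:=\mathbf 1_{X_j}\int_{|z|<1}|W(\chi_0v)|^2,\qquad \mathcal G_j:=\int_{\mathbb C}\frac{|Wv|^2+|\bar\partial W(\chi_0v)|^2}{(1+|z|)^3}.$$
For large $j$, we have $\int\mathcal D_j\ge1/2$ and $\int\mathcal G_j\lesssim1$.

Enumerate as $\mathcal R_{j,i}(q,\eta)$, $i\ge1$, the squared $L^2(|z|<K)$ errors in (3.15) and (3.16), for all balls $O$ and all integers $K$. Their integrals $\epsilon_{j,i}$ tend to zero for each $i$. Comparing integrals, we find points $(q_j,\eta_j)$ at which
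$$\mathcal G_j+\sum_i2^{-i}\frac{\mathcal R_{j,i}}{\epsilon_{j,i}+1/j}<C\,\mathcal D_j,$$
with $C$ independent of $j$.

Along a subsequence, $(q_j,\eta_j)\to(q,\eta)$ with $|\eta|=1$ and $\eta_1=0$. We may also assume that $\mathcal D_j^{-1/2}Wv(q_j,\eta_j,\cdot)$ converges weakly to an antiperiodic function $f$ in $L^2(\mathbb C,(1+|z|)^{-3})$. All the normalized errors tend to zero. Since $\varphi^{-1}(\Sigma)$ is a null set, (3.15) passes to the limit. So $f$ satisfies the hypotheses of Lemma 3.4, and $f=0$.

On the other hand, the functions $\mathcal D_j^{-1/2}W(\chi_0v)(q_j,\eta_j,\cdot)$ and their $\bar\partial$-derivatives are bounded in $L^2_{\rm loc}$. A subsequence therefore converges strongly on the unit disc, where each has norm $1$. By (3.16), the limit is $(\chi_0\circ\varphi)f=0$. This is a contradiction. ∎

### 3.3 Absolute continuity

**Theorem 3.6.** *Assume (C1)–(C3). Then the acoustic operator (3.1) has purely absolutely continuous spectrum, for all positive values of the material parameters.*

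*Proof.* The equation in Lemma 2.1 is $L_\tau v=\omega^2\kappa^{-1}v$. Theorem 3.5 gives $\tau\|v\|\lesssim\omega^2\|v\|$, so $v=0$ when $\tau$ is large. ∎

## 4. Dielectric crystals

We now turn to the full Maxwell system with constant permeability. Let the permittivity $\varepsilon>0$ be periodic and constant on each component of $\mathbb R^3\setminus\Sigma$. The Maxwell operator is $\mathcal M=\operatorname{curl}\varepsilon^{-1}\operatorname{curl}$, acting on the divergence-free fields in $L^2(\mathbb R^3;\mathbb C^3)$. By the Helmholtz decomposition, it is a direct summand of
$$\mathcal A=\operatorname{curl}\varepsilon^{-1}\operatorname{curl}-\nabla\operatorname{div},\tag{4.1}$$
which is defined by the closed form $\int\varepsilon^{-1}|\operatorname{curl}H|^2+|\operatorname{div}H|^2$ on $H^1$.

**Theorem 4.1.** *Assume (C1)–(C3). Then $\mathcal M$ has purely absolutely continuous spectrum, for all positive values of the permittivities.*

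*Proof.* Take $a=\varepsilon$ in Section 3. We first observe that, for $\phi\in H^1_\alpha$,
$$L_\tau\phi=F+\nabla_\tau\cdot G\quad\Longrightarrow\quad\|\nabla_\tau\phi\|\lesssim\|F\|+\tau\|G\|.\tag{4.2}$$
Indeed, let $C=2\max\varepsilon$. The Lax–Milgram lemma gives a solution of $(L_\tau+C\tau^2)\phi_0=\nabla_\tau\cdot G$ with $\|\nabla\phi_0\|+\tau\|\phi_0\|\lesssim\|G\|$. Theorem 3.5 then applies to $\phi-\phi_0$.

Fix $\omega$, and suppose that $H\in H^1_\alpha$ solves
$$\nabla_\tau\times\varepsilon^{-1}\nabla_\tau\times H-\nabla_\tau(\nabla_\tau\cdot H)=\omega^2H.$$
Applying $\nabla_\tau\cdot$ gives $(P-\omega^2)\nabla_\tau\cdot H=0$. By (2.1), $\nabla_\tau\cdot H=0$ for large $\tau$. Thus $E:=\varepsilon^{-1}\nabla_\tau\times H$ satisfies
$$\nabla_\tau\times\nabla_\tau\times E=\omega^2\varepsilon E,\qquad \nabla_\tau\cdot(\varepsilon E)=0.$$
We decompose $E=\nabla_\tau\phi+U$, where $\phi=-P^{-1}\nabla_\tau\cdot E$ and $U=\omega^2P^{-1}(\varepsilon E)$. Then $\nabla_\tau\cdot U=0$, and (2.1) gives
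$$\|U\|+\|\partial_1U\|\lesssim\tau^{-1}\|E\|.$$
By (C1), a unit segment parallel to $e_1$ meets $\Sigma_\delta$ in a set of length $O(\delta^{1/2})$. The one-dimensional Sobolev inequality therefore gives $\|U\|_{\Sigma_\delta\cap Y}\lesssim\delta^{1/4}\tau^{-1}\|E\|$.

With $\psi_\delta$ as in the proof of Theorem 3.5, the function $(1-\psi_\delta)\varepsilon$ is smooth, and
$$L_\tau\phi=\nabla_\tau\cdot(\varepsilon U)=\nabla\big((1-\psi_\delta)\varepsilon\big)\cdot U+\nabla_\tau\cdot(\psi_\delta\varepsilon U).$$
Now (4.2) yields $\|E\|\lesssim(C_\delta\tau^{-1}+\delta^{1/4})\|E\|$. Taking $\delta$ small and then $\tau$ large, we get $E=0$. It follows that $PH=0$, so $H=0$. Lemma 2.1 completes the proof. ∎

## 5. Concluding remarks

We have shown that acoustic and dielectric crystals satisfying (C1)–(C3) have no flat bands, whatever the frequency, the contrast or the filling fraction. In particular, they have no bound states.

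The planarity of the contours is used in an essential way. It underlies the estimates of Sections 3.2.1 and 3.2.2, and it keeps the modulus of the gauge factor in Lemma 3.4 bounded. Interfaces with general contours, and media in which the permeability also jumps, are not covered by our argument.

## Appendix A. Proof of Proposition 3.2

We identify $\mathcal H$ with a subset of $S\times\mathbb R$, where $S$ is the surface concerned. We use four simple facts about admissible functions.

First, in normal coordinates, $\mathcal L$ acts on the pair $(f,f\circ J)$ as a system whose principal part is diagonal and elliptic up to $O(r)$. For small $r$, the interior $H^2$ estimate gives
$$\|f\|_{\tau,\Omega}\lesssim\|f\|_{\Omega'}+\tau^{-2}\|\mathcal Lf\|_{\Omega'},\tag{A.1}$$
where $\Omega$ is $J$-invariant and $\Omega'$ is its $\tau^{-1}$-neighbourhood in $S\times\mathbb R$. Since $\|\mathcal Lf\|\lesssim\tau^{1/2}\|\mathcal Lf\|_{\mathcal B}$, it follows that
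$$\mu(f)\lesssim\|f\|_*+\tau^{-1}\|\mathcal Lf\|_{\mathcal B}.\tag{A.2}$$

Second, (2.3) and $|x_1|\asymp\lambda$ give
$$\|f\|_*\lesssim\sup N_f\lesssim\tau^{-1}\|Pf\|_{\mathcal B}.\tag{A.3}$$

Third, for $s\gtrsim1/\tau$, the commutator of $\mathcal L$ with a cut-off $\theta(\lambda/s)$ is bounded by $C(\tau/s)(1+\mathcal J)|f|_\tau$ on the support of its gradient.

Fourth, if $\iota$ is the sign of $x_1$ on $\mathcal H$, then
$$\mathcal L_{\tau+\iota\varsigma}\big(e^{-\varsigma|x_1|}f\big)=e^{-\varsigma|x_1|}\mathcal L_\tau f.\tag{A.4}$$

We write $\ell:=\tau^{-1/3}$ for the width of the glancing region.

### A.1 Estimates outside the glancing region

**Lemma A.1.** *The estimate (3.8) holds for every admissible $f$. If $f$ is supported in $\{\lambda\ge A\ell\}$, where $A>0$, then*
$$\sup N_f\lesssim\tau^{-1}\|\mathcal Lf\|_{\mathcal B}+A^{-3/2}\mu(f).\tag{A.5}$$
*In particular, there is an $A_1$ such that (3.7) holds for functions supported in $\{\lambda\ge A_1\ell\}$.*

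*Proof.* Write $\mu=\mu(f)$. Let $f_s=\theta(\lambda/s)f$, where $\theta\in C_c^\infty(0,\infty)$ equals $1$ on $[1/4,2]$. By (3.5),
$$\|Pf_s\|\lesssim\tau s^{-1/2}\mu,\qquad \big\||f_s|_\tau\big\|\lesssim s^{1/2}\mu.$$
The bound for the first term of (3.8) follows from (2.2).

Let $\Theta(n)=\tanh(c\tau sn)$, so that $\Theta'\asymp\tau s\,w_s^2$ and $\partial_1\Theta=\lambda\Theta'$. Integration by parts in $x_1$ gives
$$\tau s^2\|w_sf_s\|^2\lesssim\|f_s\|\,\|\partial_1f_s\|\lesssim\mu^2.$$
The weight $w_s$ varies by a bounded factor on balls of radius $1/\tau$. The interior estimate for $P$ therefore gives the bound for the second term.

For the third term, we use the Rellich–Morawetz identity with $Z=\Theta(n)\nabla n$:
$$\operatorname{Re}\int(\Delta+\tau^2)f_s\,\big(2Z\cdot\nabla\bar f_s+\bar f_s\operatorname{div}Z\big)=-2\int DZ(\nabla f_s,\nabla\bar f_s)+\frac12\int|f_s|^2\Delta\operatorname{div}Z.$$
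Here $DZ=\Theta'\nu\otimes\nu+O(1)$ and $\Delta\operatorname{div}Z=\Theta'''+O(\tau^2)$. By (2.2),
$$\tau s\|w_s\partial_nf_s\|^2\lesssim\tau^2\mu^2+(\tau s)^3\|w_sf_s\|^2\lesssim\tau^2\mu^2.$$
This proves (3.8).

Finally, (3.5) and (3.8) give $\tau^{-1}s^{1/2}\|\mathcal Ef\|_{\Omega_s}\lesssim(\ell/s)^{3/2}\mu$. Summing over $s$ and using (A.3) gives (A.5). The last assertion follows from (A.2). ∎

### A.2 A single band of normal frequencies

Inside the glancing region, we must cut off the image term at a depth that depends on the normal frequency. For $\tau^{2/3}\le p\le\tau$, put
$$h:=p^{-1/2},\qquad n_0:=(\tau h)^{-1}.$$
Let $g(n)$ be a cut-off at scale $n_0$, equal to $1$ for $|n|\le n_0$ and supported in $|n|<2n_0$.

For admissible $f$ supported in $\{\lambda\le2A_1\ell\}$, set
$$V:=f+\rho(1-g)\mathcal Jf.$$
Then $f=V-\rho(1-g)\mathcal JV$, so $f$ and $V$ have comparable norms on every normal line. By (3.4),
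$$PV=\mathcal Lf+\rho(1-g)\mathcal J\mathcal Lf+\tau E,$$
where
$$|E|\lesssim\mathcal J|f|_\tau+\mathbf 1_{|n|<2n_0}\,\tau|n|\,\mathcal J|f|_\tau+\mathbf 1_{n_0<n<2n_0}\,h\,\mathcal J\big(|\partial_nf|+p|f|\big).\tag{A.6}$$
The second term comes from $g\mathcal Ef$ and the third from $[P,g]$. For the latter, we used $\tau\lambda\lesssim p$ and $\tau h\le p$.

Fix an even cut-off $\chi(n)$, equal to $1$ for $|n|\le2r$ and supported in $|n|<3r$.

**Lemma A.2.** *Let $\tilde f\in H^2(S\times\mathbb R)$ have its $n$-spectrum in $\{p/2\le|\xi|\le2p\}$, where the upper bound may be omitted if $p\ge\tau/2$. Suppose that $f=\chi\tilde f$ is admissible and supported in $\{\lambda\le2A_1\ell\}$. Then, uniformly in $p$,*
$$\|f\|_*\lesssim D:=\tau^{-1}\|\mathcal Lf\|_{\mathcal B}+\tau^{-3}\|\tilde f\|_{H^2}.$$

*Proof.* Put $\mu=\mu(f)+D$. Since $\chi$ is smooth and $p\ge\tau^{2/3}$, we can write $f=f_1+f_2$, where $f_1$ is the projection of $f$ on the band enlarged by a factor of two and $\|f_2\|_{H^2}\lesssim\tau^{-10}D$. In particular, $\|\partial_nf\|_{\Omega_s}\lesssim p\|f\|_{\tau,\Omega_s}+\tau^{-10}D$. Thus (A.6) gives
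$$\|E\|_{\Omega_s}\lesssim h^{-1}\|f\|_{\tau,\Omega_s}+\tau^{-9}D.\tag{A.7}$$

*Step 1: an improvement for $s\ge h$.* We use a local smoothing estimate (compare [2]). If $w$ has its $n$-spectrum in $|\xi|\ge p/8$, then
$$\sup_n\|w(\cdot,n)\|^2_{L^2(S)}\lesssim\tau h\Big(\|w\|^2+\frac{h^2}{\tau^2}\|(\partial_n^2+\Delta_S+\tau^2)w\|^2\Big).\tag{A.8}$$
To see this, expand in eigenfunctions of $\Delta_S$ and apply the Cauchy–Schwarz inequality in $\xi$. For every real $k$, the substitution $\xi\mapsto\xi^2$ gives
$$\int_{|\xi|\ge p/8}\frac{d\xi}{1+(h/\tau)^2(\xi^2-k)^2}\lesssim\frac\tau{hp}=\tau h.$$

Choose a Schwartz function $\zeta$ with $|\zeta|\ge1$ on $[-3,3]$ and spectrum in $[-1/8,1/8]$. Since $pn_0\ge1$, the estimate (A.8) applies to $w=\theta(\lambda/s)\zeta(n/n_0)f_1$, with $\theta$ as in Lemma A.1. Up to the negligible contribution of $f_2$, this is the compactly supported function $\theta\zeta f$, and
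$$\|P(\theta\zeta f)\|\lesssim\big(\tau/s+\tau^2n_0+p/n_0\big)s^{1/2}\mu\lesssim(\tau/h)\,s^{1/2}\mu.$$
Here the first term accounts for $\mathcal Lf$ and $[P,\theta]$, the second for $\zeta\mathcal Ef$, and the third for $[P,\zeta]$.

By (2.2), the same bound holds for $(\Delta+\tau^2)(\theta\zeta f)$. It also holds with $\partial_n^2+\Delta_S$ in place of $\Delta$, because their principal coefficients differ by $O(|n|)$. Hence the left-hand side of (A.8) is $O(\tau hs\mu^2)$. Integrating against $w_s^2\,dn$, with $c=1/2$, and using (A.1) locally, we obtain
$$\big\|\mathbf 1_{|n|<2n_0}w_s|f|_\tau\big\|_{\Omega_s}\lesssim h^{1/2}\mu.$$
We use this for the second term of (A.6). In the third term, $\mathcal J$ supplies a factor $e^{-s/h}$. Therefore
$$s^{1/2}\|E\|_{\Omega_s}\lesssim\big(s+(h/s)^{1/2}\big)\mu,\qquad s\ge h.\tag{A.9}$$

*Step 2: absorption.* Use (A.7) for $s\le A'h$ and (A.9) for $s>A'h$. By (A.3),
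$$\sup N_V\lesssim(\ell+A'^{-1/2})\mu+C_{A'}\big(D+h^{-1/2}\|f\|_{\tau,\{\lambda\le A'h\}}\big).$$
By (A.2), $\mu\lesssim\sup N_V+D$. Fixing $A'$ large and using (A.1), we find constants $A$ and $C$ such that
$$\sup N_V^2\le C\big(D^2+h^{-1}\|V\|^2_{\{|x_1|\le Ah\}}\big).\tag{A.10}$$

*Step 3: removal of the last term.* Fix any $K$, and let $0\le\varsigma\le K/h=o(\tau)$. The $n$-derivatives of $\chi e^{-\varsigma|x_1|}$ are bounded uniformly in $\varsigma$, since $\partial_nx_1=\lambda\asymp|x_1|$. Its tangential derivatives grow at most polynomially in $\tau$. So $e^{-\varsigma|x_1|}f$ has a decomposition $f_1+f_2$ with the same properties as before.

By (A.4), we can repeat Steps 1 and 2 with the parameter $\tau+\iota\varsigma$, keeping $p$, $g$ and $D$. This gives (A.10) for $e^{-\varsigma|x_1|}V$. The constants $A$ and $C$ do not depend on $K$, provided that $\tau$ is large enough.

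Now apply Lemma 2.3 to the measure $N_V(\iota s)^2\,ds$ on $[0,Ah]$, with $\delta=1/(4C)$. It gives $\|V\|^2_{\{|x_1|\le Ah\}}\lesssim hD^2$. By (A.10), $\|f\|_*\lesssim\sup N_V\lesssim D$. ∎

### A.3 Summation over the bands

*Proof of Proposition 3.2.* Only (3.7) remains. Set
$$Q:=\tau^{-1}\|\mathcal Lf\|_{\mathcal B}+\ell^{-1/2}\|f\|_{\tau,\{\lambda\le2A_1\ell\}}.$$
Using a cut-off in $\lambda$, write $f=f^{\rm in}+f^{\rm out}$, with supports in $\{\lambda\le2A_1\ell\}$ and $\{\lambda\ge A_1\ell\}$ respectively. Both $\mathcal Lf^{\rm in}$ and $\mathcal Lf^{\rm out}$ have $\mathcal B$-norm $O(\tau Q)$. By Lemma A.1, $\|f^{\rm out}\|_*\lesssim Q$.

Let $p_0=\tau^{2/3}$. Take an even, smooth, dyadic partition of unity $\sum_pm_p$ in the frequency dual to $n$, where $p=p_0,2p_0,\dots$ and $p\le\tau$. The first multiplier covers all the low frequencies and the last covers all the high ones. Put $f_p=\chi m_pf^{\rm in}$.

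In normal coordinates, $\mathcal L$ is a sum of terms $c(\sigma,n)\tau^{2-|\beta|}\partial^\beta$ with $|\beta|\le2$, some of them composed with $J$. The coefficients are uniformly Lipschitz in $n$. In particular, this is true of the factor $\mathbf 1_{n>0}\,ne^{-2\tau\lambda n}$ in $\mathcal E$. The multiplier $m_p$ commutes with $\partial^\beta$ and $J$, and its kernel has first absolute moment $O(1/p)$. Therefore
$$\|\mathcal Lf_p-\chi m_p\mathcal Lf^{\rm in}\|_{\Omega_s}\lesssim\frac{\tau^2}p\|f^{\rm in}\|_{\tau,\Omega_s},$$
and so
$$\tau^{-1}\|\mathcal Lf_p\|_{\mathcal B}\lesssim D_p:=\tau^{-1}\|m_p\mathcal Lf^{\rm in}\|_{\mathcal B}+\frac{p_0}pQ.$$
Plancherel's theorem and Minkowski's inequality give $\sum_pD_p^2\lesssim Q^2$.

For $p>p_0$, Lemma A.2 gives $\|f_p\|_*\lesssim D_p$. For $p=p_0$, we have $h=\ell$ and $\|\partial_nf_{p_0}\|\lesssim p_0\|f^{\rm in}\|$. So (A.6) gives $\|E\|_{\mathcal B}\lesssim Q$ directly, and (A.3) gives $\|f_{p_0}\|_*\lesssim Q$.

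On each normal line, the functions $m_pf^{\rm in}$ are almost orthogonal, and they differ from $f_p$ by $O(\tau^{-10})$ times the norm of $f^{\rm in}$. Hence $\|f^{\rm in}\|_*^2\lesssim\sum_p\|f_p\|_*^2\lesssim Q^2$. Together with (A.1) and (A.2), this shows that, for some fixed $A$,
$$\mu(f)\lesssim\tau^{-1}\|\mathcal Lf\|_{\mathcal B}+\ell^{-1/2}\|f\|_{\{|x_1|\le A\ell\}}.\tag{A.11}$$

We remove the last term by a second use of Lemma 2.3. Let $I$ be an interval of length $\delta\ell$, and let $\epsilon>0$. We estimate $f$ on $\{\lambda\le2\epsilon\ell\}$ by $\|f\|_*$, and apply (A.5) to a cut-off of $f$ supported in $\{\lambda\ge\epsilon\ell\}$. This gives
$$\|f\|^2_{\{|x_1|\in I\}}\lesssim(\epsilon+C_\epsilon\delta)\,\ell\,\mu(f)^2.$$
Choose $\epsilon$ and then $\delta$ small. By (A.11),
$$\|f\|^2_{\{|x_1|\in I\}}\le C\ell\tau^{-2}\|\mathcal Lf\|_{\mathcal B}^2+\tfrac14\|f\|^2_{\{|x_1|\le A\ell\}}.$$
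By (A.4), the same inequality holds for $e^{-\varsigma|x_1|}f$ whenever $0\le\varsigma\le K/\ell=o(\tau)$, and its first term increases by at most a fixed factor. Lemma 2.3, with $h=\ell$, gives
$$\|f\|^2_{\{|x_1|\le A\ell\}}\lesssim\ell\tau^{-2}\|\mathcal Lf\|_{\mathcal B}^2.$$
Substituting this into (A.11) proves (3.7). ∎
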